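\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{defin}[lemma]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cg}{\mathfrak{g}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\extd}{{\rm d}}
\newcommand{\brs}{\mathsf{s}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm im}}

\begin{document}
\title{Obstructions to exact supersymmetry on a lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study lattice field theories whose linear operators have finite range or, like the overlap operator, have algebraic symbols. Interactions and symmetry transformations may be nonlinear and exponentially local. We show that in dimension at least three, a theory with nontrivial tree-level scattering has no exact symmetry that approximates a translation. Its supersymmetry algebra therefore cannot be kept exactly, even in nonlinear Ginsparg--Wilson form. We then consider supercharges that square off shell to a gauge transformation. We show that none can be kept in four-dimensional $N=1$ or three-dimensional $N=2$ super Yang--Mills theory, and that at most one can be kept in the two-dimensional $N=(2,2)$ theory. We also show that the cyclic Leibniz rule has no local solution valid in two directions at once.
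\end{abstract}

\section{Introduction}

The problem of putting a supersymmetric theory on a lattice without breaking supersymmetry goes back to Dondi and Nicolai \cite{DN}. Supercharges anticommute to derivatives, and difference operators do not obey the Leibniz rule. Kato, Sakamoto and So \cite{KSS1} proved that for finitely many flavours this cannot be repaired by smearing the product locally, and Bergner \cite{Ber} sharpened their result. These theorems concern transformations obtained from the continuum ones by substituting a lattice derivative and a lattice product.

Two possibilities have remained open. The first is to deform the transformations themselves nonlinearly, in the spirit of the Ginsparg--Wilson relation for chiral symmetry. A supersymmetric form of that relation was derived in \cite{BBP}, but no interacting local solution has been found, see \cite{Ber,BC}. The nonlinear transformations of \cite{GP,BF} are not local. The second possibility is to keep only nilpotent supercharges. This works for many theories with extended supersymmetry \cite{Sug,CKU}, but no such lattice is known for four-dimensional $N=1$ super Yang--Mills theory. Obstructions to keeping further supercharges have been found within particular discretisation schemes \cite{GiP,BJ}, and these leave other schemes open.

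In this paper we treat both questions without choosing a scheme. Our main assumption, made precise in Section~2, is that the \emph{linear} operators of the lattice theory are algebraic functions of the unit shifts. This includes all operators of finite range and the overlap operator \cite{Neu}. Nonlinear terms need only be exponentially local, and gauge fields and finitely many auxiliary fields are allowed.

Section~3 deals with the first question. We prove (Theorem~\ref{main}) that no exact symmetry of an interacting lattice theory converges to a translation. Here `interacting' means that a tree amplitude with at least four legs is nonzero, or with at least five legs in two dimensions. Hence exact supercharges must anticommute in the continuum limit, up to transformations that are not translations (Corollary~\ref{susy}). The strategy is that of Coleman and Mandula \cite{CM} and, for general dispersion laws, of Zakharov and Schulman \cite{ZS}: the eigenvalues of a symmetry are conserved in collisions, and so are linear in the momentum (compare also \cite{Spo}). There are two new points. A nonconstant linear function of the momentum is never algebraic on a lattice mass shell. Also, a degenerate continuum mass shell can split on the lattice into branched sheets, and we need a residue argument to find sheets that still scatter.

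Section~4 deals with the second question, for supercharges that square off shell to a gauge transformation, as in \cite{Sug}. The linear part of such a supercharge is a differential, and its quadratic part is a product obeying the Leibniz rule. For the $N=1$ vector multiplet the differential is a Dolbeault operator \cite{Joh}. We show that any lattice deformation still has cohomology along a complex line of momenta, and that algebraicity then forces cohomology at real momenta, where the continuum has none. Thus no supercharge can be kept in four-dimensional $N=1$ or three-dimensional $N=2$ gauge theory (Theorem~\ref{none}). In the two-dimensional $N=(2,2)$ theory at most one can be kept (Theorem~\ref{one}), so the lattice of \cite{Sug} is optimal. Section~5 applies the same mechanism to the cyclic Leibniz rule, for which the search for a higher-dimensional solution was left open in \cite{KSS2}.

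The theorems of Sections~3 and~4 do not cover exponentially local linear operators with transcendental symbols, infinitely many flavours, or supercharges that are not derivations of the algebra of field functionals. Section~4 does not cover supercharges that close only on shell.

We work in Euclidean dimension $d\ge2$ with complex momenta. Fermionic signs are suppressed by taking coefficients in an auxiliary Grassmann algebra.

\section{Lattice deformations and their symbols}

In this section we fix the class of lattice theories and prove two lemmas on algebraic functions.

\subsection{Regularisations and exact symmetries}
The spacing $a$ runs through a sequence tending to $0$. A field is a function $\phi:a\Z^d\to V$, where $V$ is a finite-dimensional complex super vector space. Link variables are included by writing them as $\exp(aA)$, and larger unit cells by enlarging $V$. Everything is expanded as a formal power series about a translation-invariant vacuum $\phi=0$. A translation-invariant multilinear operation is described by its \emph{symbol}, which is its value on plane waves $u_je^{ip_j\cdot x}$.

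\begin{defin}
A family $O^a$ of operations is \emph{regular} if, for every $R$, its symbol is holomorphic on $\{|p_j|<R\}$ for all small $a$. It is \emph{convergent} if in addition the symbols converge uniformly on these sets, to a limit $O^0$. A regular family of linear operations is \emph{algebraic} if the entries of each symbol are algebraic functions of $z_\mu=e^{iap_\mu}$.
\end{defin}

Kernels that decay exponentially, at a fixed rate in lattice units, are regular. The symbol of an operator of finite range is a Laurent polynomial in $z$, and that of the overlap operator involves one further square root. We shall use freely that holomorphic algebraic (Nash) functions are stable under arithmetic operations, composition, restriction to algebraic submanifolds and the implicit function theorem.

For an action $S=\sum_{k\ge2}S_k$, with $S_k$ of degree $k$ in $\phi$, we write $K(p):V\to V^*$ for the symbol of the Hessian at the vacuum.

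\begin{defin}
A \emph{lattice regularisation} of a continuum action $S^0$ is a family $S^a$ whose terms converge to those of $S^0$, with $K^a$ algebraic. In a gauge theory we require $S^a$ to be invariant under gauge transformations $\delta_c\phi=\gamma^ac+O(c\,\phi)$ with convergent terms and $\gamma^a$ algebraic. Otherwise we put $\gamma^a=0$.

An \emph{exact symmetry} is a family of even or odd transformations $\delta^a\phi=\sum_{k\ge1}\delta^a_k(\phi,\dots,\phi)$ with $\delta^aS^a=0$, where every $\delta_k^a$ is regular and $\delta_1^a$ is convergent and algebraic.
\end{defin}

The graded commutator of exact symmetries is an exact symmetry. Identities between symbols extend from real to complex momenta by analytic continuation. If $S$ and $\delta$ are power series in $\hbar$ and $\delta$ preserves only the measure $e^{-S/\hbar}\extd\phi$, then the leading coefficients still satisfy $\delta S=0$. Our results therefore apply to such quantum symmetries as well.

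\subsection{Two lemmas} Here $a>0$ is fixed.

\begin{lemma}\label{hull}
Let $f$ be holomorphic on a ball $B\subset\C^d$ centred at $0$ and algebraic in $z$. If $0\neq v\in B$ and $f$ vanishes on a nonempty open subset of $\C v\cap B$, then $f(\re v)=0$.
\end{lemma}
\begin{proof}
Let $L$ be the smallest subspace of $\C^d$ that is defined over $\mathbb Q$ and contains $v$. Then $T=\exp(iaL)$ is a subtorus. By minimality, distinct characters of $T$ restrict to distinct exponentials on $\C v$, and these are linearly independent on any disc. So no nonzero Laurent polynomial on $T$ vanishes on an open piece of $\exp(ia\C v)$.

The restriction of $f$ to $L\cap B$ is algebraic over $\C(T)$. If it were nonzero, then after clearing denominators the constant term of its minimal polynomial would be such a Laurent polynomial. Hence $f=0$ on $L\cap B$. Finally, $L$ is stable under complex conjugation, so it contains $\re v$.
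\end{proof}

\begin{lemma}\label{log}
Let $\Sigma\subset\C^d$ be a germ of smooth hypersurface on which a nonzero polynomial in $z$ vanishes. If $f=\zeta\cdot p+{\rm const}$ is algebraic in $z$ on $\Sigma$, then $f$ is constant on $\Sigma$.
\end{lemma}
\begin{proof}
Restrict $f$ to a germ of algebraic curve in $\Sigma$. We obtain a compact Riemann surface on which $f$ and the $z_\mu$ are meromorphic, with $ia\,\extd f=\sum\zeta_\mu\,\extd z_\mu/z_\mu$. The right hand side has at most simple poles, so $f$ has no poles and is constant. Such curves exist in all directions through a general point of $\Sigma$.
\end{proof}

\section{The obstruction to infinitesimal translations}

\subsection{Tree amplitudes and their Ward identity}
Fix $n\ge4$ and let $\mathcal P$ be the space of $\bp=(p_1,\dots,p_n)$ with $\sum p_i=0$. For a nonempty proper subset $I\subset\{1,\dots,n\}$ put $p_I=\sum_{i\in I}p_i$. We work near a point $\bp^0$ at which every $\gamma^0(p_I)$ has its generic rank, and we fix a graded subspace $W\subset V$ complementary to all their images. In a gauge theory we take this to mean that the $\gamma^0(p_I)$ are injective, and $W$ is an axial gauge. In this section $K$ is restricted to a map $W\to W^*$ unless we say otherwise.

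We generate tree diagrams by the perturbiner method \cite{RS}. Take commuting parameters with $\epsilon_i^2=0$, put $\epsilon_I=\prod_{i\in I}\epsilon_i$, and substitute
\[ \phi=\sum_I\epsilon_I\,u_I\,e^{ip_I\cdot x},\qquad u_I\in W, \]
into the action per unit volume. The coefficient of $\epsilon_1\cdots\epsilon_n$ is a polynomial
\begin{equation}\label{poly}
\mathcal S=\mathcal S'+\sum_i\langle K(p_i)u_i,u_{i^c}\rangle ,
\end{equation}
where $i^c$ is the complement of $\{i\}$ and $\mathcal S'$ involves only the $u_I$ with $|I|\le n-2$. Call $I$ \emph{internal} if $2\le|I|\le n-2$, and suppose that $K(p_I)$ is invertible for internal $I$. The equation $\partial\mathcal S'/\partial u_{I^c}=0$ expresses $K(p_I)u_I$ in terms of the $u_J$ with $J\subsetneq I$. So $\mathcal S'$ has a unique critical point in the internal variables. The critical value $G(\bp)(u_1,\dots,u_n)$ is multilinear and holomorphic in $\bp$. It is the amputated tree function, and its restriction to $\bigotimes\ker K(p_i)$ is the tree amplitude.

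We call $n$ vectors \emph{general} if no two are proportional and, in the case $n=4$, they span at least three dimensions.

\begin{defin}\label{inter}
The continuum theory is \emph{interacting} if, for some $n\ge4$, there is such a point $\bp^0$ with the following properties.
\begin{enumerate}
\item The vectors $p_i^0$ are general, and $K^0(p_I^0)$ is invertible for internal $I$.
\item Near $p_i^0$ we have $K^0(p)^{-1}=R_i(p)/(p^2+m_i^2)$ with $R_i$ holomorphic, and $(p_i^0)^2+m_i^2=0$.
\item $G^0(\bp^0)$ is nonzero on $\bigotimes\ker K^0(p_i^0)$.
\end{enumerate}
\end{defin}

For $d=2$ this requires $n\ge5$. Given a lattice regularisation and small $a$, the function $G^a$ is defined on a fixed neighbourhood of $\bp^0$, and it converges uniformly to $G^0$.

Let $\delta$ be an even exact symmetry. Let $D(p):W\to W$ be $\delta_1(p)$ followed by the projection along $\im\gamma(p)$. It is algebraic and convergent near each $p_I^0$. Invariance of the quadratic action gives
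\begin{equation}\label{quad}
\langle K(p)D(p)u,v\rangle=-\langle K(p)u,D(-p)v\rangle ,
\end{equation}
so $D(p)$ preserves $\ker K(p)$. We write $\mathcal K$ for the sheaf of holomorphic multilinear forms of the shape $\sum_i\langle K(p_i)u_i,h_i\rangle$, where $h_i$ is holomorphic in $\bp$ and multilinear in the $u_j$ with $j\ne i$. For any multilinear form $G$ put
\[ (\mathcal DG)(u_1,\dots,u_n)=\sum_iG(u_1,\dots,D(p_i)u_i,\dots,u_n). \]
By (\ref{quad}), $\mathcal D$ preserves $\mathcal K$.

\begin{lemma}\label{ward}
The lattice tree function satisfies $\mathcal DG^a\in\mathcal K$.
\end{lemma}
\begin{proof}
The symmetry induces a variation of the $u_I$, with values in $V$. Add a gauge transformation with parameter $c=\sum\epsilon_Ic_Ie^{ip_I\cdot x}$. This changes $\delta u_I$ by $\gamma(p_I)c_I$ plus terms in the $c_J$ with $J\subsetneq I$. We can therefore choose the $c_I$ recursively so that every $\delta u_I$ lies in $W$. The resulting vector field annihilates $\mathcal S$, and $\delta u_i=D(p_i)u_i$.

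Evaluate $\sum_I\langle\partial\mathcal S/\partial u_I,\delta u_I\rangle=0$ at the critical point, with all $u_{i^c}=0$. The internal terms vanish, and $\partial\mathcal S/\partial u_i=\partial G/\partial u_i$ there. By (\ref{poly}) what remains is $\mathcal DG+\sum_i\langle K(p_i)u_i,\delta u_{i^c}\rangle=0$.
\end{proof}

\subsection{Collision invariants}
The following is a local form, for several species, of the classical description of collision invariants.

\begin{lemma}\label{coll}
Let $\Sigma_i\subset\C^d$ be germs of smooth hypersurfaces, at points summing to zero, whose conormals $\nu_i$ are general. Let $f_i$ be holomorphic on $\Sigma_i$, and suppose that $\sum f_i(p_i)=0$ on $X=\mathcal P\cap\prod\Sigma_i$. Then $f_i=\zeta\cdot p+{\rm const}$ for some $\zeta\in\C^d$.
\end{lemma}
\begin{proof}
For $i\ne j$ we have $T\Sigma_i+T\Sigma_j=\C^d$. So $X$ is smooth, its tangent space $T$ is the kernel of the sum map $\bigoplus T\Sigma_i\to\C^d$, and each projection $X\to\Sigma_i$ is a submersion. The form $\sum\extd f_i$ vanishes on $T$. Hence there is a unique covector $\zeta(\bp)$ that restricts to $\extd f_i$ on $T\Sigma_i$ for every $i$. Any two of these conditions determine it, so it is a holomorphic function of $(p_i,p_j)$ alone. Thus $\extd\zeta$ vanishes on each
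\[ T_{ij}=\{v\in T: v_i=v_j=0\}. \]
It suffices to prove that these subspaces span $T$.

A linear form on $T$ is represented by covectors $\eta_i$ modulo $\nu_i$, that is, by affine lines $\ell_i=\eta_i+\C\nu_i$. It vanishes on $T$ exactly when all the lines are concurrent. It vanishes on $T_{ij}$ exactly when the $\ell_k$ with $k\ne i,j$ are concurrent. Suppose that it vanishes on every $T_{ij}$.

If $n\ge5$, any three of the lines are concurrent, so all pass through the point $\ell_1\cap\ell_2$. If $n=4$, the lines meet pairwise. Three of them have independent directions, so are not coplanar, and hence pass through one point $o$. If the fourth missed $o$, then these three would lie in the plane spanned by it and $o$. So in both cases all the lines are concurrent.
\end{proof}

\subsection{The no-go theorem}
Suppose that the continuum theory is interacting. The functions $\tau_i=p_i^2+m_i^2$ have independent differentials on $\mathcal P$ at $\bp^0$, because the $p_i^0$ are not proportional. Complete them to coordinates $(\tau,y)$, centred at $\bp^0$, on a neighbourhood of the closure of
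\[ \Omega=\{|\tau_i|<2\rho\}\times B, \]
where $B$ is a ball of dimension $N=(n-1)d-n$. We take $\Omega$ so small that Definition~\ref{inter}(1) holds on its closure. The continuum scattering variety is $X^0=\{\tau=0\}$. By uniform convergence there are $\rho_a\to0$ such that $K^a(p_i)$ is invertible at all points of $\Omega$ with $|\tau_i|\ge\rho_a$.

\begin{lemma}\label{sheet}
After shrinking $B$, for all small $a$ there is an irreducible analytic set $X^a\subset\{|\tau_i|<\rho_a\}\times B$ that is a finite branched cover of $B$ and has the following property. At each of its points, all the $K^a(p_i)$ are singular and $\sum_iD^a(p_i)$ has a zero eigenvalue on $\bigotimes\ker K^a(p_i)$.
\end{lemma}
\begin{proof}
Consider the tensor
\[ J^a(y)=\oint_{|\tau_1|=\dots=|\tau_n|=\rho}G^a\circ\bigotimes_iK^a(p_i)^{-1}\ \extd\tau_1\cdots\extd\tau_n . \]
We have $J^0(0)=(2\pi i)^nG^0(\bp^0)\circ\bigotimes R_i(p_i^0)$. If $u\in\ker K^0(p_i^0)$, then letting $p\to p_i^0$ transversally to the mass shell in $u=R_i(p)K^0(p)u/(p^2+m_i^2)$ shows that $u\in\im R_i(p_i^0)$. Hence $J^0(0)\ne0$. After shrinking $B$, we have $J^a(y)\ne0$ for all $y\in B$ and all small $a$.

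Let $\mathcal M$ be the quotient of the sheaf of all holomorphic multilinear forms by $\mathcal K$. It is coherent, and its fibre at $\bp$ is dual to $\bigotimes\ker K^a(p_i)$. Let $Y$ be the support of the cokernel of $\mathcal D$ on $\mathcal M$. This is the analytic set of points with the stated property.

Suppose that $Y$ has no point over some $y$, and restrict everything to the polydisc over $y$. By Nakayama's lemma $\mathcal D$ is surjective on each stalk of $\mathcal M$, and hence injective, the stalks being noetherian. By Lemma~\ref{ward}, $G^a$ then lies in every stalk of $\mathcal K$. By Cartan's Theorem~B,
\[ G^a=\sum_i\langle K^a(p_i)u_i,h_i\rangle \]
on the whole polydisc. In the integrand of $J^a(y)$, the $i$-th term no longer contains $K^a(p_i)^{-1}$. It is therefore holomorphic for $|\tau_i|\le\rho$ when the other $|\tau_j|$ equal $\rho$, and its integral vanishes. This contradicts $J^a(y)\ne0$.

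So $Y\to B$ is surjective. It is proper, since $|\tau_i|<\rho_a$ on $Y$, and hence finite. We take for $X^a$ an irreducible component that maps onto $B$.
\end{proof}

\begin{theorem}\label{main}
Let $S^a$ be a lattice regularisation of an interacting theory, and let $0\ne\xi\in\C^d$. There is no even exact symmetry whose limit acts on shell as translation along $\xi$, in the sense that
\[ \delta_1^0(p)u\in i(\xi\cdot p)u+\im\gamma^0(p) \]
for all $u$ in the kernel of $K^0(p):V\to V^*$.
\end{theorem}
\begin{proof}
Suppose that there is one. Then $D^0(p_i)=i\xi\cdot p_i$ on the kernel of $K^0(p_i)$ in $W$. After relabelling, $\xi$ is not proportional to $p_1^0$, so $\xi\cdot p_1$ is not constant on $X^0$.

We first find a point at which $X^a$ is almost parallel to $X^0$. Off a proper analytic subset of $B$, the cover $X^a$ is locally a union of $r$ graphs $\tau=\varphi_j(y)$. The function $w=r^{-1}\sum_j|\varphi_j|^2$ is plurisubharmonic and at most $n\rho_a^2$, so it extends to $B$ with these properties. Off the branch locus its Laplacian is $4r^{-1}\sum_j|\extd\varphi_j|^2$. Integrating the Laplacian against a fixed cutoff function gives
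\[ \int_{B/2}r^{-1}\sum_j|\extd\varphi_j|^2\le C\rho_a^2 , \]
with $C$ independent of $a$ and $r$. So there are smooth points $\bp^a\in X^a$ over $B/2$ at which $|\extd\varphi_j|\to0$. Along a subsequence they converge to a point $\bp^*\in X^0$, and the tangent spaces converge to $T_{\bp^*}X^0$.

The $i$-th projection maps $T_{\bp^*}X^0$ onto the hyperplane orthogonal to $p_i^*$. Hence for small $a$ the map $\bp\mapsto p_i$ has rank at least $d-1$ on $X^a$ near $\bp^a$. Its image lies in the hypersurface $\det K^a=0$, so the rank is exactly $d-1$. The image is therefore a germ of smooth hypersurface $\Sigma_i$, whose conormal direction tends to that of $p_i^*$. For small $a$ these conormals are general, and by dimension the germ of $X^a$ equals $\mathcal P\cap\prod\Sigma_i$.

Since $\det K^a$ is a nonzero algebraic function, a nonzero polynomial in $z$ vanishes on each $\Sigma_i$. Move $\bp^a$ slightly, so that $\ker K^a$ has constant dimension along each $\Sigma_i$ and the eigenvalues of $D^a$ on it are holomorphic. These eigenvalues are algebraic in $z$, because $K^a$ and $D^a$ are. By Lemma~\ref{sheet}, some choice of eigenvalues $f_i$ satisfies $\sum f_i(p_i)=0$ on the germ of $X^a$. By Lemmas~\ref{coll} and~\ref{log}, $f_1$ is a constant $c_a$.

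The condition that $K^a(p_1)$ and $D^a(p_1)-c_a$ have a common null vector is analytic. It holds on an open subset of the irreducible set $X^a$, and hence on all of it. Now fix any $y\in B$, and choose a point of $X^a$ over $y$ and a unit common null vector there. Every limit of these vectors lies in the kernel of $K^0(p_1)$ at the point $(0,y)$. It follows that
\[ c_a\longrightarrow i\xi\cdot p_1(0,y). \]
As $y$ was arbitrary, $\xi\cdot p_1$ is constant on $X^0$. This is a contradiction.
\end{proof}

Applying the theorem to an anticommutator, we obtain:

\begin{cor}\label{susy}
In a lattice regularisation of an interacting theory, two odd exact symmetries cannot converge to supercharges whose anticommutator is a nonzero translation, modulo gauge transformations and field equations. In particular, the full supersymmetry algebra is never exact.
\end{cor}

\subsection{Examples}
In four-dimensional nonabelian super Yang--Mills theory, with any amount of supersymmetry, the four-gluon tree amplitude is nonzero at generic momenta \cite{PT}. It remains nonzero when the momenta are restricted to three dimensions. In the four-dimensional Wess--Zumino model with a cubic superpotential, the four-scalar amplitude is nonzero. So Corollary~\ref{susy} applies to these theories and to their three-dimensional reductions. In two dimensions it applies whenever there is particle production at tree level.

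\section{The obstruction to nilpotent supercharges}

We now turn to supercharges that survive Corollary~\ref{susy}. No lattice action is needed in this section, since the obstruction already lies in the transformation laws.

\subsection{Off-shell closure and the Leibniz rule}
Let the gauge Lie algebra have simple complexification $\cg$.

\begin{defin}\label{offshell}
A supercharge $Q$ is \emph{realised off shell on the lattice} if there are the following data.
\begin{enumerate}
\item Gauge transformations $\delta^a_c$ representing the Lie algebra of $\cg$-valued lattice functions, with constant $c$ acting on $V$ by a fixed linear representation.
\item Odd transformations $Q^a$ commuting with the $\delta_c^a$, such that $(Q^a)^2$ is the gauge transformation with a field-dependent parameter $\theta^a(\phi)$.
\end{enumerate}
We require $Q^a$ and $\theta^a$ to vanish at $\phi=0$. The linear and quadratic terms of $\delta^a$, $Q^a$ and $\theta^a$ must converge to their continuum counterparts, and the linear terms must be algebraic.

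Two supercharges $Q,Q'$ are \emph{realised together} if $Q^a+tQ'^a$ realises $Q+tQ'$ for all $t\in\C$, with $\theta^a$ quadratic in $t$.
\end{defin}

Adjoin an odd ghost $c$ and put
\[ \brs\phi=Q\phi+\delta_c\phi,\qquad \brs c=-\tfrac12[c,c]-\theta(\phi). \]
The definition gives $\brs^2\phi=0$. Hence $0=\brs^2(\brs\phi)=\delta_{\brs^2c}\phi$. Since $\gamma(p)$ is generically injective, the lowest order term of $\brs^2c$ must vanish, so $\brs^2=0$.

The operator $\brs$ commutes with constant gauge transformations. Write $E\otimes\cg$ for the adjoint isotypic part of the space of fields and ghosts. By Schur's lemma the linear part of $\brs$ acts on it as $D(p)\otimes{\rm id}$. Fix $X,Y\in\cg$ and $\zeta\in\cg^*$ with $\zeta([X,Y])=1$. Define $\mu(p,q)(u,v)\in E$ by evaluating the quadratic part of $\brs$ on $u\otimes Xe^{ip\cdot x}$ and $v\otimes Ye^{iq\cdot x}$, projecting to $E\otimes\cg$ and applying $\zeta$. The two lowest orders of $\brs^2=0$ then read as follows.

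\begin{lemma}\label{leib}
The operator $D(p)$ is odd with $D(p)^2=0$, and
\[ D(p+q)\mu(u,v)=\pm\mu(D(p)u,v)\pm\mu(u,D(q)v), \]
with signs depending only on parities. In particular, $\mu$ takes cycles at $p$ and $q$ to a cycle at $p+q$.
\end{lemma}

Only the grading by parity is available here, since we do not assume that the lattice preserves an $R$-symmetry.

\subsection{Deformations of a Koszul complex}
We allow $D$ and $\mu$ to depend on a parameter $t\in\C$. By a \emph{slice} we mean a map of one of the two forms
\[ (\lambda,y_1,y_2)\longmapsto(p,t)=(\lambda v+y_1v_1+y_2v_2,\,0)\quad\mbox{or}\quad(\lambda v+y_1v_1,\,y_2), \]
where $v,v_1,v_2\in\C^d$ are fixed and $v\neq0$.

\begin{propos}\label{koszul}
Suppose that $D^0(p,t)$ and $\mu^0(p,q,t)$ have the following properties on some slice, for $\lambda\neq0$.
\begin{enumerate}
\item In a holomorphic homogeneous basis, the complex $(E,D^0)$ is the direct sum of an isomorphism $C'\to C''$ and the Koszul complex
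\[ e_0\mapsto y_1e_1+y_2e_2,\qquad e_1\mapsto-y_2e_3,\qquad e_2\mapsto y_1e_3,\qquad e_3\mapsto0 . \]
\item For some $k,l$, the vector $\mu^0(\lambda v,\lambda v,0)(e_k,e_l)$ has nonzero $e_0$ component for all $\lambda\neq0$.
\item The complex $D^0(\re v,0)$ is exact.
\end{enumerate}
Then $D^0,\mu^0$ are not the limit, locally uniformly in the momenta and $t$, of holomorphic families $D^a,\mu^a$ obeying Lemma~\ref{leib} with $D^a$ algebraic for each $t$.
\end{propos}
\begin{proof}
Suppose that they are. We work on a neighbourhood of the closure of
\[ U=\{1<|\lambda|<4,\ |y_1|<1,\ |y_2|<1\}, \]
with $a$ small.

We first remove the exact summand. Let $\pi$ be the projection onto $C''$. Then $\pi D^a:C'\to C''$ is invertible. So $M=\ker\pi\cap\ker\pi D^a$ is a subcomplex, it is a graph over the span of the $e_j$, and $C'\oplus D^aC'$ is a complementary exact subcomplex. This decomposition converges to the given one. We again write $e_j$ for the induced basis of $M$.

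Write $D^ae_0=f_1e_1+f_2e_2$. Since $f_j\to y_j$, the common zeros of $f_1,f_2$ in $U$ form a graph
\[ Z=\{y_1=\alpha_1(\lambda),\ y_2=\alpha_2(\lambda)\}, \]
with the $\alpha_j$ holomorphic and tending uniformly to zero. The relation $(D^a)^2e_0=0$ gives, off $Z$,
\[ D^ae_1=-f_2u,\qquad D^ae_2=f_1u \]
for a holomorphic vector $u=u_0e_0+u_3e_3$. It extends across $Z$, which has codimension two. We have $u\to e_3$ where $|y_1|=|y_2|=1$, and hence everywhere by the maximum principle. Next, $(D^a)^2e_2=0$ gives $D^au=0$, that is,
\[ D^ae_3=-(u_0/u_3)\,D^ae_0 . \]
These formulae have two consequences. First, $D^a$ vanishes on $M$ along $Z$. Second, if $be_0+b'e_3$ is a cycle at some point of $U$ and $b\ne b'u_0/u_3$, then that point lies on $Z$.

Now take a point of $Z$ with $1<|\lambda|<2$, and let $(p,t)$ be its image. There $e_k$ and $e_l$ are cycles, so their product is a cycle at $(2p,t)$. Project it to $M$ and take the part $be_0+b'e_3$ with the parity of $e_0$. By (2) and uniform convergence, $b$ is bounded away from zero and $b'$ is bounded, while $u_0/u_3\to0$. So $(2p,t)$ also comes from a point of $Z$. This means that
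\[ \alpha_1(2\lambda)=2\alpha_1(\lambda),\qquad \alpha_2(2\lambda)=2\alpha_2(\lambda)\ \ \mbox{or}\ \ \alpha_2(2\lambda)=\alpha_2(\lambda), \]
according to the form of the slice. By Laurent expansion, $\alpha_1$ is a multiple of $\lambda$, and $\alpha_2$ is respectively a multiple of $\lambda$ or a constant.

We have found $v^a\to v$ and $t^a\to0$ such that $D^a(\lambda v^a,t^a)$ is not exact for $1<|\lambda|<4$. Thus all minors of $D^a(\,\cdot\,,t^a)$ of size $\frac12\dim E$ vanish on this annulus. By Lemma~\ref{hull} they vanish at $\re v^a$. In the limit this contradicts (3).
\end{proof}

\subsection{The theories in four and three dimensions}
Choose complex coordinates $w_1,w_2$ on $\mathbb R^4$, in any position relative to the lattice. The off-shell $N=1$ vector multiplet consists of $\cg$-valued bosons $A_i,A_{\bar\imath},H$ and fermions $\psi_i,\chi,\eta$, where $i=1,2$. Here $H$ is the auxiliary field shifted by the trace of the curvature $F$. A chiral supercharge acts by \cite{Joh}
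\begin{equation}\label{Q}
QA_i=\psi_i,\qquad Q\chi=F_{\bar1\bar2},\qquad Q\eta=H,
\end{equation}
and by zero on the other fields. The $N=2$ theory in three dimensions and the $N=(2,2)$ theory in two are obtained by taking the fields independent of ${\rm Im}\,w_2$ and of $w_2$ respectively.

In what follows we also allow two kinds of further field. The first is matter in representations not containing the adjoint, which does not enter $E$. The second is pairs of heavy or auxiliary fields on which the continuum supercharges in question act, to linear order, by $\phi'\mapsto\phi''\mapsto0$. These only enlarge the summand $C'\to C''$.

\begin{theorem}\label{none}
No nonzero supercharge of four-dimensional $N=1$ or three-dimensional $N=2$ super Yang--Mills theory can be realised off shell on the lattice. This remains true with matter as above, so in particular for super QCD.
\end{theorem}
\begin{proof}
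In the continuum limit the square of the supercharge must be a gauge transformation. In four dimensions, a supercharge with chiral parts $\varepsilon,\bar\varepsilon$ squares to translation along the null vector $\varepsilon\otimes\bar\varepsilon$. This vector must vanish. The same holds in three dimensions, since the direction of reduction is not null. So the supercharge has a single chirality, and after a rotation, a reflection and a rescaling it is (\ref{Q}).

Write $k_i,k_{\bar\imath}$ for the symbols of $\partial_i,\partial_{\bar\imath}$, and use $\psi_i'=\psi_i+k_ic$ in place of $\psi_i$. The nonzero linear terms of $\brs$ are
\[ \brs A_i=\psi_i',\qquad \brs\eta=H,\qquad \brs A_{\bar\imath}=k_{\bar\imath}c,\qquad \brs\chi=k_{\bar1}A_{\bar2}-k_{\bar2}A_{\bar1}. \]
The first two form the summand $C'\to C''$. The others form the Koszul complex of $y_j=k_{\bar\jmath}$, with $e_0,e_1,e_2,e_3$ the directions of $c,A_{\bar1},A_{\bar2},\chi$.

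For $d=3$ or $4$, the linear forms $k_{\bar1},k_{\bar2}$ on $\C^d$ are independent and have no common real zero other than $0$. Choose a common complex zero $v$ with $\re v\ne0$, and choose $v_1,v_2$ dual to these forms. This gives conditions (1) and (3) of Proposition~\ref{koszul}. Condition (2) holds with $k=l=0$, since $\brs c=-\frac12[c,c]$.
\end{proof}

\subsection{The theory in two dimensions}
Here a single supercharge can be kept \cite{Sug}. To use two we shall take the parameter $t$ as one of the Koszul variables.

\begin{theorem}\label{one}
Two linearly independent supercharges of two-dimensional $N=(2,2)$ super Yang--Mills theory cannot be realised together off shell on the lattice.
\end{theorem}
\begin{proof}
Let $Q,\tilde Q$ be the chiral supercharges and $Q_{\bar1},Q_{\bar2}$ the antichiral ones, with $\{Q,Q_{\bar\imath}\}$ the covariant derivative $\nabla_{\bar\imath}$. After reduction, the only anticommutators that are not gauge transformations are $\{Q,Q_{\bar1}\}$ and $\{\tilde Q,Q_{\bar2}\}$, and they give independent translations. So the supercharges that square to gauge transformations form four planes. The reflection $w_2\leftrightarrow\bar w_2$ exchanges these in pairs, and it suffices to treat $Q+t\tilde Q$ and $Q+tQ_{\bar2}$.

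In both cases we use the slice $(k_1,k_{\bar1},t)=(\lambda,y_1,y_2)$. Then $\re v$ is a nonzero real momentum, so $k_{\bar1}(\re v)\ne0$ and condition (3) of Proposition~\ref{koszul} holds.

The supercharge $Q+t\tilde Q$ is obtained from $Q$ by the complex rotation
\[ k_{\bar1}\mapsto k_{\bar1}+tk_2,\qquad k_{\bar2}\mapsto k_{\bar2}-tk_1, \]
together with the corresponding linear change of fields. After reduction we therefore have the Koszul complex of $(y_1,-\lambda y_2)$, plus an exact summand. Rescaling $e_2$ and $e_3$ by $-\lambda$ gives condition (1), and condition (2) holds as before.

The nonzero transformations under $Q_{\bar2}$ are
\[ A_{\bar1}\mapsto-\chi,\quad A_2\mapsto\eta,\quad \psi_1\mapsto F_{\bar21},\quad \psi_2\mapsto F_{\bar22}-H,\quad H\mapsto\nabla_{\bar2}\eta . \]
After reduction $\sigma=A_{\bar2}$ is a scalar, and $Q+tQ_{\bar2}$ has $\theta=-t\sigma$. In terms of $\psi_1'=\psi_1+k_1c$ and $\psi_2'=\psi_2+t\eta$, the nonzero linear terms of $\brs$ are
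\begin{gather*}
\brs A_1=\psi_1',\qquad \brs A_2=\psi_2',\qquad \brs\eta=H,\\
\brs\chi=k_{\bar1}\sigma,\qquad \brs c=t\sigma,\qquad \brs A_{\bar1}=k_{\bar1}c-t\chi .
\end{gather*}
This gives condition (1), with $e_0,e_1,e_2,e_3$ the directions of $\sigma,\chi,c,A_{\bar1}$. Condition (2) holds with $(k,l)=(0,2)$, since $\brs\sigma=[\sigma,c]$.
\end{proof}

\section{The cyclic Leibniz rule}

Kato, Sakamoto and So \cite{KSS2} found that a weaker form of the Leibniz rule has local solutions in one dimension, and that it suffices there for half of the supersymmetry. For a difference operator with symbol $\Delta$ and a product with symbol $M$, the rule reads
\begin{equation}\label{clr}
\Delta(p)M(q,r)+\Delta(q)M(r,p)+\Delta(r)M(p,q)=0,\qquad p+q+r=0 .
\end{equation}
The mechanism of Proposition~\ref{koszul} rules out its direct extension to $d\ge2$. For the first statement below no algebraicity is needed.

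\begin{propos}
Put $a=1$. Let $\Delta_1,\Delta_2$ be exponentially local, with $\Delta_\mu=ip_\mu+O(|p|^2)$, and let $M$ be holomorphic near the origin with $M(0,0)\ne0$. Then (\ref{clr}) cannot hold for both $\Delta_1$ and $\Delta_2$. If these operators are algebraic, it cannot hold even for the single operator $\Delta_1+i\Delta_2$.
\end{propos}
\begin{proof}
Suppose that $\Delta=\Delta_1+\kappa\Delta_2$ satisfies (\ref{clr}). Near the origin its zero set $Z$ is a smooth hypersurface, and $p,q\in Z$ implies $-p-q\in Z$. Taking $p=0$ shows that $Z=-Z$. Differentiating in $p$ at $0$ shows that $T_{-q}Z=T_0Z$ for all $q\in Z$. So $Z$ is an open piece of the hyperplane $p_1+\kappa p_2=0$.

If (\ref{clr}) holds for both operators, we may take $\kappa$ real and irrational. The periodic real analytic function $\Delta$ then vanishes on a real hyperplane that is dense in the Brillouin torus. So $\Delta=0$, which is false.

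If $\kappa=i$ and $\Delta$ is algebraic, apply Lemma~\ref{hull} to $v=(\epsilon,i\epsilon,0,\dots,0)$ for small real $\epsilon$. It gives $\Delta(\epsilon,0,\dots,0)=0$, contrary to $\Delta=i\epsilon+O(\epsilon^2)$ there.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BJ} D. van den Berg and A. Joseph, From one to eight: supersymmetry restoration in lattice 3D $\mathcal N=4$ super Yang--Mills, arXiv:2608.05099.
\bibitem{Ber} G. Bergner, Complete supersymmetry on the lattice and a No-Go theorem, JHEP 01 (2010) 024.
\bibitem{BBP} G. Bergner, F. Bruckmann and J. M. Pawlowski, Generalising the Ginsparg--Wilson relation: lattice supersymmetry from blocking transformations, arXiv:0807.1110.
\bibitem{BC} G. Bergner and S. Catterall, Supersymmetry on the lattice, arXiv:1603.04478.
\bibitem{BF} M. Bonini and A. Feo, Wess--Zumino model with exact supersymmetry on the lattice, JHEP 09 (2004) 011.
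\bibitem{CKU} S. Catterall, D. B. Kaplan and M. \"Unsal, Exact lattice supersymmetry, Phys. Rep. 484 (2009) 71.
\bibitem{CM} S. Coleman and J. Mandula, All possible symmetries of the $S$ matrix, Phys. Rev. 159 (1967) 1251.
\bibitem{DN} P. H. Dondi and H. Nicolai, Lattice supersymmetry, Nuovo Cim. A 41 (1977) 1.
\bibitem{GiP} J. Giedt and E. Poppitz, Lattice supersymmetry, superfields and renormalization, arXiv:hep-th/0407135.
\bibitem{GP} M. Golterman and D. Petcher, A local interactive lattice model with supersymmetry, Nucl. Phys. B 319 (1989) 307.
\bibitem{Joh} A. Johansen, Twisting of $N=1$ SUSY gauge theories and heterotic topological theories, Int. J. Mod. Phys. A 10 (1995) 4325.
\bibitem{KSS1} M. Kato, M. Sakamoto and H. So, Taming the Leibniz rule on the lattice, JHEP 05 (2008) 057.
\bibitem{KSS2} M. Kato, M. Sakamoto and H. So, A criterion for lattice supersymmetry: cyclic Leibniz rule, arXiv:1303.4472.
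\bibitem{Neu} H. Neuberger, Exactly massless quarks on the lattice, Phys. Lett. B 417 (1998) 141.
\bibitem{PT} S. J. Parke and T. R. Taylor, Amplitude for $n$-gluon scattering, Phys. Rev. Lett. 56 (1986) 2459.
\bibitem{RS} A. A. Rosly and K. G. Selivanov, On amplitudes in self-dual sector of Yang--Mills theory, Phys. Lett. B 399 (1997) 135.
\bibitem{Spo} H. Spohn, Collisional invariants for the phonon Boltzmann equation, arXiv:math-ph/0605069.
\bibitem{Sug} F. Sugino, A lattice formulation of super Yang--Mills theories with exact supersymmetry, JHEP 01 (2004) 015.
\bibitem{ZS} V. E. Zakharov and E. I. Schulman, On additional motion invariants of classical Hamiltonian wave systems, Physica D 29 (1988) 283.
\end{thebibliography}
\end{document}
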